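# Straightening for all Gray functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gepner and Heine embed the cocartesian fibrations over an $(\infty,\infty)$-category $S$ into the Gray-enriched functors from $S$ to $(\infty,\infty)$-categories. The image consists only of the functors that are enriched for the cartesian product. We extend this embedding to an equivalence, and we allow $S$ to be any Gray-enriched category. The resulting fibrations are characterized by three intrinsic conditions. A counterexample shows that the existing notion of oriented fibration is strictly weaker.

## 1. Statement

**Conventions.** "Category" means $(\infty,1)$-category, and "$\omega$-category" means univalent $(\infty,\infty)$-category. Let $V$ be the category of small $\omega$-categories, with the Gray tensor product $\otimes$. Its unit is the terminal object $1$. Write $[K,-]$ for the right adjoint of $K\otimes-$, and $(-)^K$ for that of $-\otimes K$.

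A *Gray category* is a univalent $(V,\otimes)$-enriched category, with composition $S(t,w)\otimes S(s,t)\to S(s,w)$. These are the antioriented categories of [GH1]; the oriented case is dual. The maps $A\otimes B\to A\times B$ turn an $\omega$-category $D$ into a Gray category $\mathsf uD$.

Let $\mathbb V$ be the Gray category of $\omega$-categories, with homs $D^C$. Let $\mathcal V$ be the $\omega$-category of $\omega$-categories, with homs $\mathrm{Fun}(C,D)$. Gray functors $S\to\mathbb V$ are called *$S$-modules* and form a category $\mathrm{Mod}(S)$. A *(co)cartesian map* is a map of (co)cartesian fibrations of $\omega$-categories.

**Previous results.** For an $\omega$-category $B$ there is a straightening equivalence $\mathrm{Fun}(B,\mathcal V)\simeq\mathrm{Cocart}(B)$. It is due to Lurie [HTT] in dimension one, Nuiten [Nu] in finite dimensions, and Loubaton [Lo] and Gepner–Heine [GH3] in general. Versions with lax transformations between the same functors appear in [Lo] and [AGH].

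The main theorem of [GH3] (Theorem 1.8.2) gives an enriched embedding $\mathrm{Cocart}(B)\subset\mathrm{Mod}(\mathsf uB)$. Its image consists of the modules that factor through $\mathsf u\mathcal V$. This omits modules already over the 2-disk: a module there is any functor $[1]\otimes C\to D$, and only those factoring through $[1]\times C$ are reached.

Grothendieck constructions for general Gray functors were defined by Ara–Guetta [AG] in the strict setting and by Gepner–Heine [GH2, Theorem 1.7.7] in the weak setting. To my knowledge, no straightening theorem for general Gray functors has been proved.

**Definition.** A Gray functor $p:E\to S$ is a *Gray fibration* if the following hold.

* **(F1)** Every $f:px\to t$ has a cocartesian lift $x\to y$. That is, $E(y,z)\to S(t,pz)\times_{S(px,pz)}E(x,z)$ is an equivalence for all $z$.
* **(F2)** Each $E(x,y)\to S(px,py)$ is a cartesian fibration. For every functor $L\to E(y,z)$, postcomposition $E(x,y)\to[L,E(x,z)]$ is a cartesian map over $S(px,py)\to[L,S(px,pz)]$.
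* **(F3)** Each fibre $E_t$ is of the form $\mathsf uD$.

These form a category $\mathrm{Fib}(S)$. Its morphisms are the Gray functors over $S$ that preserve cocartesian 1-morphisms and induce cartesian maps on homs. All the conditions are stable under base change, since $[L,-]$ preserves pullbacks.

**Theorem A.** *For every small Gray category $S$ there is an equivalence of categories*
$$\textstyle\int:\mathrm{Mod}(S)\xrightarrow{\ \simeq\ }\mathrm{Fib}(S),$$
*natural in $S$. The objects of $\int F$ are pairs $(s,x\in F(s))$, and the hom from $(s,x)$ to $(t,y)$ is $S(s,t)\times_{F(t)}F(t)_{//y}$.*

Here $D_{//y}=D^{[1]}\times_D\{y\}$ is the oplax slice. It follows that $\int\mathrm{id}\to\mathbb V$ is the universal Gray fibration, that $\mathrm{Fib}(S)$ is presentable, and that $\mathrm{Fib}$ sends colimits to limits.

**Theorem B.** *For an $\omega$-category $B$, the functor $\mathsf u$ embeds $\mathrm{Cocart}(B)$ fully faithfully in $\mathrm{Fib}(\mathsf uB)$. For $F:B\to\mathcal V$, the fibration $\int F$ is the ordinary Grothendieck construction of $F$.*

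Thus Theorem A removes both restrictions in [GH3], the one on the base and the one on the functor. The oriented fibrations of [GH2, §1.4] require only (F1) and the case $L=1$ of (F2). Section 8 shows that this is strictly weaker, even given (F3).

Theorem A concerns underlying categories. The enrichment of $\mathrm{Mod}(S)$ can be transported to $\mathrm{Fib}(S)$, but I do not describe it independently. Ordinary straightening is an input to the proof. The functor $\int$ is constructed here without using the constructions of [AG] or [GH2].

## 2. Results used

Call a Gray category, or a module, *plain* if its composition or action maps factor through the cartesian product.

**(I1)** [Ca], [GH1, §1.4], [GH3, §2]. The product $\otimes$ preserves colimits in each variable. The suspension $\Sigma J$ is $J\otimes[1]$ with each end collapsed. Joyal's category $\Theta$ is dense in $V$. Reversing all cells is monoidal and exchanges cartesian and cocartesian fibrations.

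**(I2)** [GH1, Theorems 4.1.9, 4.2.7, 4.2.8]. The map $A\otimes B\to A\times B$ is an epimorphism. The functor $\mathsf u$ is fully faithful, with image the plain Gray categories. Functors $D\to\mathcal V$ embed fully faithfully in $\mathrm{Mod}(\mathsf uD)$. Their image consists of the plain modules, as one sees by adjoining an object that corepresents the module.

**(I3)** [GH3, Theorem 4.3.2, Corollary 3.4.7], [Lo]. There is an equivalence of $\omega$-categories $\mathrm{Fun}(D,\mathcal V)\simeq\mathrm{Cocart}(D)$, natural in $D$, under which values correspond to fibres. The inclusion $\mathrm{Cocart}(D)\subset\mathcal V_{/D}$ is fully faithful on homs and preserves colimits.

**(I4)** [GH2, §4.1, Theorem 4.5.6]. The free cocartesian fibration on $K\to D$ is $\mathrm{Env}(K)=K\times_DD^{[1]}$, and $\mathrm{Fun}^{\mathrm{cocart}}_D(\mathrm{Env}K,X)\simeq\mathrm{Fun}_D(K,X)$. A 1-morphism of $\mathrm{Env}K$ is cocartesian exactly when its image in $K$ and the 2-cell of its square are invertible.

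**(I5)** [GH2, Corollary 4.2.7, Theorems 1.7.4, 1.7.6]. If $X\to D$ is a cocartesian fibration, so is $[J,X]\to[J,D]$. Its cocartesian 1-morphisms are the transformations $J\otimes[1]\to X$ whose component at every cell of $J$ is a (co)cartesian cell. In particular they are preserved by restriction in $J$ and by cocartesian maps.

**(I6)** [GH3, §2.1, Theorem 4.1.6]. Let $[n](K_1,\dots,K_n)$ be the Gray category with objects $0,\dots,n$, with homs $K_j\otimes\dots\otimes K_{i+1}$ for $i\le j$, and with empty homs otherwise. These categories, with the $K_i$ Gray cubes, are dense in Gray categories. Gray categories over $[1]$ are equivalent to triples consisting of the two fibres and a bimodule. Morphisms are two functors and a map of bimodules.

We also use standard enriched category theory [GHa], [He]. A category $\mathcal N$ with a right $V$-action and objects $\mathrm{Hom}(a,b)$ representing $\mathrm{Map}(a\otimes-,b)$ gives a Gray category $\mathcal N^\circ$, with $\mathcal N^\circ(b,a)=\mathrm{Hom}(a,b)$. This is functorial in $V$-linear functors. The category $\mathrm{Mod}(S)$ has pointwise colimits and a pointwise right action. The modules $h_s=S(s,-)$ embed $S$ in $\mathrm{Mod}(S)^\circ$.

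Two formal facts will be used repeatedly.

**(M)** Let $\mathcal C$ and $\mathcal C'$ be monadic over $\mathcal B$. A functor $\mathcal C\to\mathcal C'$ over $\mathcal B$ that preserves free objects is an equivalence [HA, Corollary 4.7.3.16].

**(E)** Epimorphisms are closed under colimits and preserved by left adjoints. If $f$ and $gf$ are epimorphisms, so is $g$. A map $A\to M$ factors through an epimorphism $A\to A'$ exactly when $M\to M\sqcup_AA'$ is invertible. Hence, for modules and bimodules, being an epimorphism and factoring through one are both pointwise conditions.

## 3. The construction

Let $\mathbf{Cart}$ be the category of cartesian fibrations of large categories, with the squares that preserve cartesian morphisms. The identity fibration of $V$ is a monoid in $\mathbf{Cart}$.

**Lemma 3.1.** *The functor $\mathrm{RMod}_V(\mathbf{Cart})\to\mathrm{RMod}_V(\mathbf{Cat})\times_{\mathbf{Cat}}\mathbf{Cart}$ is an equivalence. Thus a right $V$-action on the base of a cartesian fibration lifts functorially to the total category. The lifted action preserves cartesian morphisms, and each projection $a\otimes J\to a$ is cartesian.*

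*Proof.* The forgetful functors from both sides to $\mathbf{Cart}$ are conservative and create colimits of split simplicial objects. On the left, the free object on $\xi$ is $\xi\times V$.

Let $\xi$ be classified by $H:\mathcal N^{op}\to\mathbf{Cat}$. Then $\xi\times V$ is classified by $(N,J)\mapsto H(N)$. Since $1$ is initial in $V^{op}$, a transformation out of this functor is the same as its restriction to $J=1$. So the unit $\xi\to\xi\times V$ is cocartesian over $\mathbf{Cat}$, which makes $\xi\times V$ free on the right side too. Apply (M). ∎

Let $\mathcal N=\mathrm{Mod}(S)$ and $F\in\mathcal N$. Let $H(N,F)$ be the underlying category of $\mathrm{Hom}(N,F)$, that is, the Segal space $\mathrm{Map}(N\otimes[\bullet],F)$. Let
$$q:\mathcal N_{//F}\to\mathcal N$$
be the cartesian fibration classified by $H(-,F)^{op}$. Its objects are pairs $(N,\phi:N\to F)$. A morphism $(N,\phi)\to(N',\phi')$ is a map $v:N\to N'$ together with a morphism $\phi'v\to\phi$ in $H(N,F)$. The $q$-cartesian morphisms form the ordinary slice $\mathcal N_{/F}$.

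Give $\mathcal N_{//F}$ the action of Lemma 3.1. Let $a=(N,\phi)$, $b=(N',\phi')$ and $C=\mathrm{Hom}(N,F)$. Since $H(N\otimes J,F)=H(J,C)$, we get
$$\mathrm{Hom}(a,b)=\mathrm{Hom}(N,N')\times_CC_{//\phi}.\tag{1}$$
Define
$$\textstyle\int F=S\times_{\mathcal N^\circ}(\mathcal N_{//F})^\circ .$$
Every step is functorial in the pair $(S,F)$, and (1) gives the homs stated in Theorem A.

A Gray functor $g:T\to\mathcal N^\circ$ extends to a linear functor $g_!:\mathrm{Mod}(T)\to\mathcal N$ with a right adjoint $g^*$. Since $H(-,g^*F)=H(g_!-,F)$,
$$\textstyle\int g^*F=T\times_{\mathcal N^\circ}(\mathcal N_{//F})^\circ.\tag{2}$$
In particular $\int$ commutes with base change. For $S=1$ and $D\in V$, write $D^\natural=\int D$.

**Notation.** Put $E=\int F$, with projection $p$, so that $E_t=F(t)^\natural$. Define
$$P:\mathcal N_{//F}\to\mathrm{Mod}(E),\qquad Pa(y)=\mathrm{Hom}(y,a).$$
For $x\in E$ we have $Px=E(x,-)$. The functor $q$ gives maps $Pa\to p^*qa$. Write $P_t$ for the functor $P$ of the pair $(1,F(t))$.

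The functor $h_t\otimes-$ pulls back to a linear functor $i_t:V_{//F(t)}\to\mathcal N_{//F}$. It has a right adjoint $r_t(N,\phi)=(N(t),\phi_t)$, whose counit is the cartesian lift of $h_t\otimes N(t)\to N$. Consequently
$$Pa|_{E_t}=P_t(r_ta),\qquad r_t(a\otimes J)=r_ta\otimes J.\tag{3}$$

## 4. Ordinary fibrations as sheaves

A *sheaf* on $\mathcal N_{//F}$ is a presheaf whose restriction to $\mathcal N_{/F}$ is representable. The presheaves $\mathrm{Map}(-,(N',\phi'))$ and $\mathrm{Map}(q-,N')$ are sheaves. Their restrictions are represented by $N'\times_FF^{[1]}$ and $N'\times F$.

Call a small cocone *good* if every sheaf sends it to a limit. Colimit cocones in $\mathcal N_{/F}$ are good.

Suppose a functor $\mathcal N_{//F}\to\mathcal N'_{//F'}$ preserves cartesian morphisms and covers a colimit-preserving functor. Then it is a left adjoint on the ordinary slices. Hence restriction along it preserves sheaves, and it preserves good cocones. This applies to $-\otimes J$, to $i_t$, to $r_t$, and to the functor induced by any map of pairs $(S,F)$.

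**Proposition 4.1.** *For $D\in V$, there is an equivalence $\Gamma$ from $\mathrm{Cocart}(D)$ to sheaves on $V_{//D}$, over $V_{/D}$. It sends $\mathrm{Env}(a)$ to the sheaf represented by $a$.*

*Proof.* A presheaf on $V_{//D}$ is a family of left fibrations over the categories $H(J,D)$, natural in $J$. Let $\Gamma X$ be given by the subcategories of cocartesian morphisms in $H(J,X)$. This is well defined by (I5), and its restriction to $V_{/D}$ is represented by $X$.

The category $\mathrm{Cocart}(D)$ is monadic over $V_{/D}$ by (I3) and (I4). So is the category of sheaves: restriction is conservative, creates colimits of split simplicial objects, and has the representable sheaves as free objects.

Let $a=(K,\phi)$. Then $[J,\mathrm{Env}\,a]=\mathrm{Env}([J,K]\to[J,D])$. By (I4), the left fibration $\Gamma\mathrm{Env}(a)$ at $J$ consists of pairs $(v:J\to K,\ \phi v\to\psi)$, with commutative triangles under $\phi v$ as morphisms. In its fibre over $v\in\mathrm{Map}(J,K)$, the object $(v,\mathrm{id})$ is initial. The same holds for the sheaf represented by $a$, and the comparison map preserves these initial objects. So that map is an equivalence. Apply (M). ∎

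Thus $\mathrm{Env}$ extends to a fully faithful functor $V_{//D}\to\mathrm{Cocart}(D)$. A cocone is good exactly when its image is a colimit.

**Lemma 4.2.** *Let $g:X\to Y$ be a functor over $D$ between cocartesian fibrations. The following statements and their cartesian duals hold.*

1. *The functor $g$ is cocartesian exactly when every $H(J,g)$ preserves cocartesian morphisms.*
2. *Suppose every object of $X$ is in the image of a cocartesian map $X'\to X$ whose composite with $g$ is cocartesian. Then $g$ is cocartesian.*
3. *The monomorphism $\mathrm{Fun}(L,Y)\times_{\mathrm{Fun}(L,D)}D\to[L,Y]\times_{[L,D]}D$ is a cocartesian map of cocartesian fibrations.*

*Proof.* (1) One direction is (I5). Conversely, the condition gives a map $\Gamma X\to\Gamma Y$ with underlying functor $g$, and $\Gamma$ is fully faithful.

(2) Consider the cocartesian maps $X'\to X$ whose composite with $g$ is cocartesian. By (I3) they are closed under colimits, and it suffices to show that they include all maps with source $J\times D_{d//}=\mathrm{Env}(J\to\{d\})$.

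For $J=1$, such a map is determined by an object of $X$, so it factors through one of the given maps. For general $J$, the composite with $g$ is therefore a functor from $J$ to the full subcategory $\mathrm{Fun}^{\mathrm{cocart}}_D(D_{d//},Y)\simeq Y_d$. So is the cocartesian map $\mathrm{Env}(J\to\{d\})\to Y$ with the same restriction to $J$. Hence the two agree.

(3) For $a=(K,\phi)$, let $L\otimes a\to L\times a\to a$ be the cartesian lifts of $L\otimes K\to L\times K\to K$. This defines two endofunctors of $V_{//D}$, and restriction along each preserves sheaves. The map of sheaves $\Gamma Y(L\times-)\to\Gamma Y(L\otimes-)$ has the stated underlying functor. ∎

**Lemma 4.3.** *The functor $P$ sends good cocones to colimits. Every object of $\mathcal N_{//F}$ is obtained from objects $y\otimes J$, with $y\in E$, by iterating good cocones.*

*Proof.* For $y\in E_t$, equation (3) and Proposition 4.1 identify $Pa(y)$ with the fibre of $\mathrm{Env}(r_ta)$ at $y$, naturally in $a$. Taking fibres preserves colimits by (I3). This proves the first claim.

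The slice $\mathcal N_{/F}$ is generated under colimits by the images of the $i_t$. So for the second claim we may take $S=1$ and $F=D$. Let $D_0$ be the space of objects of $D$. Restriction $\mathrm{Cocart}(D)\to V_{/D_0}$ is monadic by (I3). Hence $\mathrm{Env}(a)$ is a geometric realization of objects $\mathrm{Env}(K_n\to D_0\to D)$. By full faithfulness this comes from a good cocone. Finally, each $K_n\to D_0$ is the colimit of its fibres, which have the form $y\otimes J$. ∎

## 5. A density theorem

Call an $E$-module *fibrewise plain* if its restriction to each $E_t$ is plain. Let $\mathcal W$ be the class of epimorphisms $A\to A'$ in $\mathrm{Mod}(E)$ through which every map from $A$ to a fibrewise plain module factors. By (E), the class $\mathcal W$ is closed under colimits, and
$$f\text{ an epimorphism and }gf\in\mathcal W\ \Longrightarrow\ g\in\mathcal W.\tag{4}$$

**Proposition 5.1.**

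1. *The assembly maps $\alpha_{a,J}:Pa\otimes J\to P(a\otimes J)$ lie in $\mathcal W$.*
2. *The modules $Pb$ and $p^*N$ are fibrewise plain, and*
$$\mathrm{Hom}(a,b)\simeq\mathrm{Hom}(Pa,Pb),\qquad\mathrm{Hom}(qa,N)\simeq\mathrm{Hom}(Pa,p^*N).$$
3. *Let a map of pairs $(S',F')\to(S,F)$ induce $g:\mathcal N'_{//F'}\to\mathcal N_{//F}$ and $h:E'\to E$. Then $h_!P'a\to P(ga)$ lies in $\mathcal W$.*

*Proof.* (1) First let $S=1$. Since $y\otimes J\to y$ is $q$-cartesian, the component of $\alpha_{y,J}$ at $z$ is the canonical map
$$E(y,z)\otimes J\to E(y,z)\times J.\tag{5}$$
So $\alpha_{y,J}\in\mathcal W$ by (I2) and (E). We have $\alpha_{y,J'\otimes J}=\alpha_{y\otimes J',J}\circ(\alpha_{y,J'}\otimes J)$, so (4) gives $\alpha_{y\otimes J',J}\in\mathcal W$. Lemma 4.3 extends this to all $a$.

For general $S$, the restriction of $\alpha_{a,J}$ to $E_t$ is $\alpha_{r_ta,J}$, by (3). Conclude by (E).

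(2) Let $(Z,M)$ be either $(\mathrm{Map}(-,b),Pb)$ or $(\mathrm{Map}(q-,N),p^*N)$. Consider
$$Z(y\otimes J)\to\mathrm{Map}(P(y\otimes J),M)\to\mathrm{Map}(Py\otimes J,M).$$
The composite is an equivalence by Yoneda, and the second map is a monomorphism by part 1. So both are equivalences.

Taking $J=M(y)$, the action map $Py\otimes J\to M$ factors through $P(y\otimes J)$. Restricting to the fibre containing $y$ and using (5) shows that $M$ is fibrewise plain.

Since $Z$ is a sheaf, Lemma 4.3 gives $Z(a)\simeq\mathrm{Map}(Pa,M)$ for all $a$. Replacing $a$ by $a\otimes J$ and applying part 1 gives the statement for $\mathrm{Hom}$.

(3) By Lemma 4.3 we may take $a=y\otimes J$. Precomposition with the epimorphism $h_!\alpha_{y,J}$ then gives $\alpha_{hy,J}$. Apply (4). ∎

## 6. Admissible modules

Let $p:E\to S$ be a Gray functor and $N$ an $S$-module. Call a map $M\to p^*N$ of $E$-modules *admissible over $N$* if the following hold.

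* **(A1)** Each object $n\in N(t)$ has a *universal* lift. This is an object $m\in M(y)$ over $n$, with $y\in E_t$, that induces equivalences $E(y,z)\simeq S(t,pz)\times_{N(pz)}M(z)$.
* **(A2)** Each $M(y)\to N(py)$ is a cartesian fibration. Each $L\to E(y,z)$ induces a cartesian map $M(y)\to[L,M(z)]$.

Universal lifts are unique up to equivalence, because they corepresent the $E_t$-module $M(-)_n$. Call a map of admissible modules, possibly covering a functor $E\to E'$ over $S$, *exact* if it is pointwise cartesian and preserves universal lifts.

Conditions (F1) and (F2) say that each $E(x,-)$ is admissible over $h_{px}$. Morphisms of $\mathrm{Fib}(S)$ are the functors inducing exact maps of these modules. For the rest of this section, $E=\int F$.

**Lemma 6.1.** *Each $Pb$ is admissible over $qb$. A map $\eta:F\to G$ induces exact maps $P_Fb\to P_G(\eta b)$. The functor $\int$ takes values in $\mathrm{Fib}(S)$.*

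*Proof.* The $q$-cartesian morphisms $y\to b$ are universal lifts, and $\eta$ preserves them. By (1) and the dual of (I4), $\mathrm{Hom}(a,b)\to\mathrm{Hom}(qa,qb)$ is a cartesian fibration.

The map in (A2) is $\mathrm{Hom}(y,b)\to\mathrm{Hom}(z\otimes L,b)$. We show that every morphism $a'\to a$ induces a cartesian map on $\mathrm{Hom}(-,b)$. Factor it into a $q$-cartesian morphism and a morphism in a fibre of $q$.

In formula (1), the first factor acts through the map of slices induced by a functor $C\to C'$, and so does $\eta$. The second acts by postcomposition $C_{//\phi}\to C_{//\phi_1}$ with a 1-morphism of $C$.

Now $[J,C_{//\phi}]=[J,C]_{//\phi}$, whose cartesian 1-morphisms are the triangles with invertible 2-cell. Functors and whiskering preserve invertibility. So Lemma 4.2(1) applies in both cases.

Finally, the corepresentable modules of $E_t=F(t)^\natural$ are plain by Proposition 5.1(2). This gives (F3) by (I2). ∎

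**Lemma 6.2.** *Admissible $E$-modules are fibrewise plain. An exact map between two $E$-modules admissible over $N$ is an equivalence.*

*Proof.* Let $y,z\in E_t$ and $L=E_t(y,z)$. By (A2), the action is a cartesian map
$$M(y)\to[L,M(z)]\times_{[L,N(t)]}N(t).$$
Pull back the monomorphism of Lemma 4.2(3) along it. The result is a cartesian map to $M(y)$. It is an equivalence over each $n\in N(t)$, because $M(-)_n$ is corepresentable on the plain category $E_t$. So it is an equivalence by (I3), and the action factors through $L\times M(y)$.

An exact map is an equivalence on each $M(z)_n$ by (A1). It is pointwise cartesian, so it is an equivalence. ∎

By Lemma 6.1 and (I2), we have $D^\natural=\mathsf u\Phi D$ for a functor $\Phi:V\to V$.

**Lemma 6.3.** *There is an equivalence $e:D\simeq\Phi D$. Every $D^\natural$-module admissible over $B\in V$ is equivalent over $B$ to some $P(B,\phi)$.*

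*Proof.* Such a module $M$ is plain, so it is a functor $\Phi D\to\mathcal V_{/B}$. By (A2) it lands in the cartesian fibrations over $B$. By the dual of (I3), it corresponds to a profunctor $(b,y)\mapsto M(y)_b$, which is corepresentable in $y$ by (A1).

So this profunctor is $\Phi D(\phi_M-,-)$ for a functor $\phi_M:B\to\Phi D$. This functor determines $M$, and pullback in $B$ corresponds to precomposition. By Yoneda:

$(*)$ The functor $\phi_M$ is an equivalence if it is essentially surjective and each universal lift exhibits $M(\phi_Mb)$ as $B_{//b}$.

The module $U=P(D,\mathrm{id})$ has values $D_{//y}$ and universal lifts $\mathrm{id}_y$. So $e=\phi_U$ is an equivalence. Since $P(B,\phi)$ is the pullback of $U$ along $\phi$, we get $M\simeq P(B,e^{-1}\phi_M)$. ∎

**Lemma 6.4.** *The functor $\Phi$ is an equivalence. Hence Theorem A holds for $S=1$.*

*Proof.* By (1) and (I1), $\Phi D$ has the same objects and homs as $D$, naturally in $D$. So $\Phi$ preserves limits and filtered colimits. Its left adjoint $\Psi$ fixes $1$ and the bipointed suspension functor. Thus $\Psi W\simeq W$ for $W=\Sigma J_1\vee\dots\vee\Sigma J_n$, naturally in the $J_i$.

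The unit $W\to\Phi\Psi W\simeq\Phi W$ is the identity on objects. On homs it is a natural endomorphism of $J_{i+1}\times\dots\times J_j$. By naturality for the maps $J_l\to1$, this is a product of natural endomorphisms of $\mathrm{id}_V$. Any such endomorphism is the identity on disks, by induction on dimension, and so is invertible. Hence the unit at $W$ is an equivalence.

It follows that $\Psi$ restricts to an autoequivalence of $\Theta$. Since $\Theta$ is dense and $\mathrm{Map}(\theta,\Phi D)=\mathrm{Map}(\Psi\theta,D)$, the functor $\Phi$ is fully faithful. It is essentially surjective by Lemma 6.3. Finally, $\mathrm{Fib}(1)$ is the category of plain Gray categories. ∎

The next proposition is the central step. It uses (A2) for arbitrary $L$.

**Proposition 6.5.** *Let $N=h_s\otimes K$. Every $E$-module $M$ admissible over $N$ is equivalent over $p^*N$ to some $P(N,\phi)$.*

*Proof.* **Step 1: a comparison map.** Each restriction $M|_{E_t}$ is admissible over $N(t)$. By Lemma 6.3 it is $P_t(N(t),\psi_t)$ for some $\psi_t$.

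Let $a=(K,\psi_s|_K)$, restricting along the unit $K\to N(s)$. By Proposition 5.1(3) and Lemma 6.2, the map $P_sa\to M|_{E_s}$ extends to
$$g:P(i_sa)\to M.$$
This lies over $p^*N$, since $p^*N$ is fibrewise plain too.

The maps from $P_sa$ to $P(i_sa)|_{E_s}$ and to $M|_{E_s}$ are base changes of $K\to N(s)$. So they are pointwise cartesian. They send the universal lift $m_k\in P_sa(y_k)$ of each $k\in K$ to universal lifts, by uniqueness of the latter.

Fix $t$, and put $L=S(s,t)$ and $C=F(t)$, so that $N(t)=L\otimes K$. Write $g:X\to Y$ for the restriction of $g$ to $E_t$. We show that it is an equivalence.

**Step 2: lifts of tensor products.** For $\lambda:L'\to L$ and a cartesian fibration $Q\to L\otimes K$, put
$$\Pi Q=[L',Q]\times_{[L',L\otimes K]}K.$$
This is a cartesian fibration over $K$ by (I5). We claim that $\Pi g:\Pi X(z)\to\Pi Y(z)$ is an equivalence for each $z\in E_t$.

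The fibre of $\Pi Q$ at $k$ depends only on the restriction of $Q$ to $L\otimes\{k\}$. For both $X(z)$ and $Y(z)$, acting on $m_k$ identifies that restriction with $E(y_k,z)$. So $\Pi g$ is an equivalence on fibres.

Moreover, each object of $\Pi X(z)$ over $k$ has the form $\ell\cdot m_k$ for some $\ell:L'\to E(y_k,z)$ over $\lambda$. It therefore lies in the image of
$$\ell\cdot-:P_sa(y_k)\to\Pi X(z).$$
This map is cartesian by (A2) for $P(i_sa)$. Its composite with $\Pi g$ is cartesian by (A2) for $M$. By Lemma 4.2(2), $\Pi g$ is cartesian, which proves the claim.

The claim says that, for every $K'\to K$, the map
$$\mathrm{Map}_{/L\otimes K}(Z\otimes K',X)\to\mathrm{Map}_{/L\otimes K}(Z\otimes K',Y)\tag{6}$$
is an equivalence when $Z=E_t(z,-)\otimes L'$. By taking colimits, (6) is an equivalence for every $E_t$-module $Z$ over the constant module $L$.

**Step 3: conclusion.** We have $X=P_t(L\otimes K,\phi)$ and $Y=P_t(L\otimes K,\psi)$ for some $\phi$ and $\psi$. By Proposition 5.1(2), $g$ is induced by a morphism $\tau:\psi\to\phi$ in
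$$H(L\otimes K,C)=H(K,[L,C]).$$
Take $Z=P_t(L,c)$, where $c$ is an object of $[L,C]$. By Proposition 5.1(1) and (2), the map (6) becomes precomposition with $\tau$:
$$\mathrm{Map}_{H(K',[L,C])}(\phi|_{K'},c)\to\mathrm{Map}_{H(K',[L,C])}(\psi|_{K'},c).$$
This is an equivalence for all $c$ and all $K'\to K$. That says exactly that the functor $P$ of the pair $(1,[L,C])$ inverts the morphism $(K,\phi)\to(K,\psi)$ given by $\tau$. This functor is fully faithful by Proposition 5.1(2), so $\tau$ is invertible. ∎

## 7. Proof of Theorem A

As in the proof of ordinary straightening in [GH3], we reduce to wedges of suspensions and use bimodules.

**Proposition 7.1.** *Suppose Theorem A holds for $S$, and let $N=h_s\otimes K$. Form $S^+$ by adjoining an object $\bot$ with $S^+(\bot,t)=N(t)$, $S^+(\bot,\bot)=1$ and $S^+(t,\bot)=\emptyset$. Then Theorem A holds for $S^+$.*

*Proof.* An $S^+$-module is a triple $(F,C,\chi:C\to\mathrm{Hom}(N,F))$. By (I6), a Gray category over $S^+$ is a triple $(E\to S,T,B)$, where $T$ is the fibre over $\bot$ and
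$$B:T\to(\mathrm{Mod}(E)_{/p^*N})^\circ$$
is a Gray functor. The triple is a Gray fibration exactly when $E\to S$ is one, $T$ is plain, and every $Bx$ is admissible. A map of such triples is a morphism of fibrations exactly when it is one over $S$ and its maps on the modules $Bx$ are exact.

We compare the restriction functors $\mathrm{Mod}(S^+)\to\mathrm{Mod}(S)$ and $\mathrm{Fib}(S^+)\to\mathrm{Fib}(S)$.

**Fibres.** The fibre of the first over $F$ is $V_{/\mathrm{Hom}(N,F)}$. Let $\mathcal A\subset(\mathrm{Mod}(\int F)_{/p^*N})^\circ$ be the full Gray subcategory of admissible modules. By Lemma 6.2, the fibre of the second over $\int F$ is the category of plain Gray categories over $\mathcal A$.

Apply (2) to the functor $S^+\to\mathcal N^\circ$ sending $\bot$ to $N$. It gives
$$\textstyle\int(F,\mathrm{Hom}(N,F),\mathrm{id})=(\int F,T_F,P),$$
where $T_F$ is the fibre of $(\mathcal N_{//F})^\circ$ over $N$. The functor $P:T_F\to\mathcal A$ is fully faithful by the two equivalences in Proposition 5.1(2). It is essentially surjective by Proposition 6.5.

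So the two fibres are right fibrations with terminal objects, over $V$ and over plain Gray categories respectively. The functor $\int$ preserves the terminal objects and covers the equivalence of Lemma 6.4. It is therefore an equivalence on fibres.

**Morphisms over $\eta:F\to G$.** Let $F^+=(F,C,\chi)$, $\eta_!F^+=(G,C,\eta\chi)$ and $h=\int\eta$. Maps out of $F^+$ over $\eta$ are the same as maps out of $\eta_!F^+$ over $\mathrm{id}_G$. It remains to prove the corresponding statement for $\int F^+\to\int\eta_!F^+$.

This morphism is the identity on $C^\natural$. On bimodules it is a map $\beta:B_1\to h^*B_2$. Its value at $x$ is the comparison map from $P_F(N,\chi x)$ to $P_G(N,\eta\chi x)$, as one sees by mapping to the terminal objects above.

By Proposition 5.1(3), $h_!B_1\to B_2$ lies in $\mathcal W$ at each $x$. Let $B'$ be a bimodule with admissible values. By (E) and Lemma 6.2, every map $B_1\to h^*B'$ over $p^*N$ is uniquely of the form $h^*\gamma\circ\beta$, with $\gamma:B_2\to B'$ over $p^*N$.

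If $\gamma$ is exact, so is the composite, by Lemma 6.1. Conversely, suppose the composite is exact. Since $\beta$ preserves universal lifts, so does $\gamma$. Every object of $B_2x(z)$ has the form $\ell\cdot\beta(m)$, where $m\in B_1x(y)$ is universal and $\ell:hy\to z$ is a 1-morphism in a fibre. So it is in the image of the cartesian map
$$B_1x(y)\to B_2x(hy)\to B_2x(z).$$
The composite of this map with $\gamma$ equals $B_1x(y)\to B'x(hy)\to B'x(z)$, which is cartesian. By Lemma 4.2(2), $\gamma$ is exact.

Thus $\int$ is an equivalence on bases, on fibres, and on the spaces of morphisms over each $\eta$. It is an equivalence. ∎

By Lemma 6.4 and induction on $n$, Theorem A holds for every $A=[n](K_1,\dots,K_n)$.

For general $S$, take limits over the maps $A\to S$ from the dense subcategory of (I6). The composite
$$\mathrm{Mod}(S)\to\mathrm{Fib}(S)\to\lim_{A\to S}\mathrm{Fib}(A)$$
is an equivalence, because $\mathrm{Mod}(S)=\lim\mathrm{Mod}(A)$.

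The nerve associated with the dense subcategory is fully faithful and preserves pullbacks. So descent for presheaves shows that Gray categories over $S$ embed fully faithfully in the limit of the categories of Gray categories over the $A$. Passing to subcategories, the second arrow above is a monomorphism of categories. It also has a section, so it is an equivalence. Hence so is the first arrow. ∎

## 8. Comparison and sharpness

**Proof of Theorem B.** Let $X\to B$ be an ordinary cocartesian fibration. Conditions (F1) and (F3) hold for $\mathsf uX$. The homs are cartesian fibrations, and whiskering with 1-morphisms gives cartesian maps [GH2, Theorem 1.7.1].

The horizontal composite of two (co)cartesian $n$-cells is again such a cell. This is standard for $n=1$. For $n>1$, interchange writes it as a composite of two whiskered cells in a hom fibration, where induction applies. So composition $X(y,z)\times X(x,y)\to X(x,z)$ is a cartesian map.

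The map in (F2) factors as
$$X(x,y)\to[L,X(y,z)]\times[L,X(x,y)]\to[L,X(x,z)].$$
The components of the first arrow are a constant map and the diagonal. Both arrows are cartesian by (I5) and Lemma 4.2(1). So $\mathsf uX$ is a Gray fibration. The two notions of morphism agree, so (I2) gives full faithfulness.

Now apply Theorem A, in a larger universe, to the universal ordinary fibration over $\mathcal V$. It is $\int G$ for a $\mathsf u\mathcal V$-module $G$ with $G(1)=1$. Yoneda gives $\theta:\mathcal V(1,-)\to G$, whose source is the inclusion $\mathsf u\mathcal V\to\mathbb V$. By base change, it suffices to show that each $\theta_C:C\to G(C)$ is an equivalence.

Pull back along the functor $\Sigma C\to\mathcal V$ corepresented by $0$. This gives $X=(\Sigma C)_{0//}$. Let $x$ be its object over $0$. By (3), the module $X(x,-)$ on the fibre over $1$ is $P(C,\theta_C)$. By the formula for homs in a coslice [GH1, Proposition 3.8.12], its values are $C_{//y}$, with universal lifts $\mathrm{id}_y$. Criterion $(*)$ in Lemma 6.3 shows that $e\theta_C$ is an equivalence. Hence so is $\theta_C$. ∎

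Condition (F3) cannot be dropped, since every Gray category satisfies (F1) and (F2) over the point. Nor can (F2) be weakened to $L=1$.

**Proposition 8.1.** *Over $[2]([1],[1])$ there is a Gray category that satisfies (F1), (F3) and the case $L=1$ of (F2), but is not of the form $\int F$.*

*Proof.* Let $K=[1]$ and $\square=[1]\otimes K$. Put
$$C=(\square\otimes[1])\sqcup_{\partial\square\otimes[1]}\partial\square .$$
This is the boundary of a square with two distinct fillers and a 3-cell between them. The tautological morphism $\tau:\psi\to\phi$ in $H(\square,C)$ is not invertible, but it restricts to the identity on $\partial\square$.

Let $S$ be the full subcategory of $[2]([1],[1])$ on the objects $1,2$, and let $N=h_1\otimes K$. Then $S^+=[2]([1],[1])$. Define an $S$-module $F$ by $F(1)=K$ and $F(2)=C$, with action $\phi$. Let $E=\int F$ and $b=i_1(K,\mathrm{id})$.

Extend $E_2$-modules by $\emptyset$ over $E_1$, and let $M$ be the pushout of $Pb$ along
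$$P_2(\tau):P_2(\square,\phi)\to P_2(\square,\psi).$$
Then $M|_{E_2}=P_2(\square,\psi)$ is admissible over $\square$. The map $g:Pb\to M$ is an equivalence on $E_1$. On $E_2$ it is an equivalence over $\partial\square$.

Condition (A1) for $k\in K$ involves only $[1]\otimes\{k\}$. The action of a 1-morphism from $E_1$ to $E_2$ involves only some $\{l\}\otimes K$. Both lie in $\partial\square$. So $M$ satisfies (A1) and the case $L=1$ of (A2), and the triple $(E,1,M)$ has the stated properties.

If this triple were in the image of $\int$, then $M$ would be admissible by Lemma 6.1. The proof of Proposition 6.5 would then make $g$, and hence $\tau$, invertible. This is a contradiction. ∎

## References

* [AG] D. Ara, L. Guetta, *Lax functorialities of the comma construction for ω-categories*, arXiv:2503.08832.
* [AGH] F. Abellán, A. Gagna, R. Haugseng, *Straightening for lax transformations and adjunctions of (∞,2)-categories*, arXiv:2404.03971.
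* [Ca] T. Campion, *The Gray tensor product of (∞,n)-categories*, arXiv:2311.00205.
* [GHa] D. Gepner, R. Haugseng, *Enriched ∞-categories via non-symmetric ∞-operads*, arXiv:1312.3178.
* [GH1] D. Gepner, H. Heine, *Oriented category theory*, arXiv:2510.10504.
* [GH2] D. Gepner, H. Heine, *Fibrations in oriented category theory*, arXiv:2607.18418.
* [GH3] D. Gepner, H. Heine, *Colimits in oriented category theory*, arXiv:2608.02592.
* [He] H. Heine, *An equivalence between enriched ∞-categories and ∞-categories with weak action*, Adv. Math. 417 (2023).
* [HA] J. Lurie, *Higher Algebra*, 2017.
* [HTT] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
* [Lo] F. Loubaton, *Categorical theory of (∞,ω)-categories*, arXiv:2406.05425.
* [Nu] J. Nuiten, *On straightening for Segal spaces*, Compos. Math. 160 (2024).
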